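\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\leg}[1]{\langle #1\rangle}

\begin{document}

\title{Minimal jump conditions for soliton resonance and Mach reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The resonant Y soliton of the Kadomtsev-Petviashvili II (KPII) equation is known to satisfy modified Rankine-Hugoniot conditions for infinitely many modulation conservation laws. Here the converse is proved in sharp form, for any number of legs. When at most $N$ half solitons travel with a common vertex, $\lceil 2(N+1)/3\rceil$ explicit jump conditions force them to group into full line solitons and Y solitons. No smaller subset of the infinite family does so. In particular, exactly three laws are needed to determine the Y soliton, which answers a question of Ryskamp, Hoefer and Biondini. The candidate system that they proposed is shown to be insufficient. All smooth conservation laws that hold across Y solitons are found, and this larger class can lower the count by at most one. The results are applied to show that the jump conditions determine the Mach stem, and that they distinguish KPII from all other power-law modulation systems.
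\end{abstract}

\section{Introduction}

A solitary wave that meets a wall at a shallow angle does not reflect as from a mirror. The incident and reflected crests join away from the wall and are connected to it by a taller third crest, the Mach stem. Miles \cite{miles} explained this pattern as a resonance of three solitons. Its simplest setting is the Kadomtsev-Petviashvili II (KP) equation
\begin{equation}\label{eq:kp}
(u_t+uu_x+\epsilon^2u_{xxx})_x+u_{yy}=0,
\end{equation}
whose line solitons, of amplitude $a>0$ and slope $q$, are
\begin{equation}\label{eq:soli}
u=a\sech^2\left(\sqrt{\frac{a}{12}}\,\frac{x+qy-ct}{\epsilon}\right),\qquad c=\frac a3+q^2 .
\end{equation}
The resonant triad is an exact travelling wave of \eqref{eq:kp}, called the Y soliton \cite{kodama}.

As $\epsilon\to0$, a Y soliton collapses onto three rays with a common vertex. Ryskamp, Hoefer and Biondini \cite{rhb} interpreted this vertex as a multivalued shock of the modulation equations for $(a,q)$. They introduced modified Rankine-Hugoniot conditions, in which densities and fluxes are summed over the legs on each side of the vertex. Their main result is that the Y soliton satisfies these conditions for an infinite family of conservation laws.

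To use the jump conditions as a predictive tool one needs the converse, which was left open in \cite[\S4.4.1]{rhb}: how many laws must be imposed before the Y soliton is the only solution? Numerical calculations reported there show that the two momentum laws and the energy law admit a second, spurious family. A system of six equations was proposed to remove it, and its sufficiency was posed as a further question.

Later work has taken the resonant form of the vertex from the exact solutions. Han, Kodama, Li and Sun \cite{hkls} used it to regularize shocks for general V-shaped data. Wang and Hoefer \cite{wh} imposed it as a free boundary condition for modulated Y solitons. Huang, Kodama and Li \cite{hkl} classified the regular Wronskian solitons of the Boussinesq equation, which is the travelling wave reduction of \eqref{eq:kp}. To our knowledge, no converse to the result of \cite{rhb} has been proved for three or more legs.

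We obtain such a converse for every number of legs, and we find the exact number of laws that it requires (theorem~\ref{thm:main}). For vertices with at most $N$ legs this number is
\begin{equation}\label{eq:nu}
\nu(N)=\left\lceil \tfrac23(N+1)\right\rceil .
\end{equation}
An explicit set of $\nu(N)$ jump conditions holds if and only if the vertex is a union of full lines and Y solitons. Every set of fewer laws from the family of \cite{rhb} admits a spurious vertex. For $N\ge5$ the number $\nu(N)$ is smaller than the number of free leg parameters, so the result cannot be found by counting equations.

For three legs, the two momentum laws together with a law whose density is cubic in $q$ determine the Y soliton, whereas the six equations of \cite{rhb} do not. We also classify all smooth conservation laws that hold across Y solitons and extend the lower bound to them. Finally, we show that among power-law modulation systems only that of the KP equation has weak three-leg shocks obeying the additional law.

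Section~\ref{sec:vertices} defines soliton vertices and gives their normal form. Section~\ref{sec:laws} classifies the conservation laws. The main theorem is stated and proved in section~\ref{sec:shocks} and applied in section~\ref{sec:appl}, and section~\ref{sec:concl} concludes. One topological argument is deferred to appendix~\ref{sec:appendix}.

\section{Soliton vertices}\label{sec:vertices}

\subsection{Legs and conservation of waves}

We identify the soliton \eqref{eq:soli} with the interval $[r,s]$ between its phase parameters $r=q-\sqrt a$ and $s=q+\sqrt a$. Its speed is $c=(r^2+rs+s^2)/3$. A \emph{leg} is a half soliton issuing from a moving point. It has sign $\sigma=+1$ if it extends to $y=+\infty$ (an upper leg) and $\sigma=-1$ if it extends to $y=-\infty$ (a lower leg).

\begin{definition}\label{def:vertex}
A \emph{vertex} consists of a velocity $(v_x,v_y)$ and finitely many legs $([r_j,s_j],\sigma_j)$, $r_j<s_j$, such that
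\begin{equation}\label{eq:kin}
v_x+q_jv_y=c_j\qquad\text{for every } j .
\end{equation}
\end{definition}

Condition \eqref{eq:kin} says that the legs stay attached. It is equivalent to the ordinary jump conditions for conservation of waves, $q_t+c_y=0$, between all pairs of legs, together with the formula for $v_x$ used in \cite{rhb}. In terms of the cubic
\begin{equation}\label{eq:P}
P(k)=v_xk+\tfrac12v_yk^2-\tfrac13k^3,
\end{equation}
it reads $P(r_j)=P(s_j)$. Each leg is therefore a horizontal chord of the graph of $P$. We call the height of this chord the \emph{level} of the leg.

A \emph{full line} is an upper and a lower leg with the same interval. A \emph{Y soliton} with phases $k_1<k_2<k_3$ has the leg $[k_1,k_3]$ on one side and the legs $[k_1,k_2]$, $[k_2,k_3]$ on the other. Its phases are the three roots of $P$ at one level, so that
\begin{equation}\label{eq:vy}
v_y=\tfrac23(k_1+k_2+k_3).
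\end{equation}

\begin{definition}
A vertex is \emph{balanced} if its legs can be partitioned into full lines and Y solitons. Otherwise it is \emph{spurious}.
\end{definition}

A balanced vertex with three legs is a Y soliton. In general, balance is detected by the integer-valued step function
\begin{equation}\label{eq:n}
n(k)=\sum_j\sigma_j\mathbf 1_{[r_j,s_j]}(k).
\end{equation}

\begin{lemma}\label{lem:balance}
A vertex is balanced if and only if $n=0$ almost everywhere.
\end{lemma}

\begin{proof}
Full lines and Y solitons contribute zero to $n$. Conversely, if $n=0$, then its jumps cancel at every point. Legs of different levels share no endpoint, so the cancellation occurs level by level.

Suppose that a level has three roots $k_1<k_2<k_3$, and let $n_{il}$ be the number of upper legs $[k_i,k_l]$ minus the number of lower ones. The jumps at $k_1$ and $k_3$ give $n_{12}=n_{23}=-n_{13}$. After full lines are removed, exactly $|n_{13}|$ Y solitons remain. A level with only two distinct roots carries a single interval, and its legs pair off into full lines.
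\end{proof}

In particular, a small perturbation of a spurious vertex is spurious.

\subsection{Normal form}

Set $k_0=v_y/2$ and $\delta^2=v_x+k_0^2$. Then \eqref{eq:kin} becomes $(q_j-k_0)^2+a_j/3=\delta^2$, so we may take $\delta>0$. We have
\[
P(k_0+\delta z)=P(k_0)+\tfrac13\delta^3p(z),\qquad p(z)=3z-z^3 .
\]
The solitons allowed by \eqref{eq:kin} form the one-parameter family
\begin{equation}\label{eq:kappa}
q=k_0-\tfrac12\delta\kappa,\qquad a=\tfrac34\delta^2(4-\kappa^2),\qquad -2<\kappa<2 .
\end{equation}
In the variable $z$, the endpoints of this soliton are the roots of $z^2+\kappa z+\kappa^2-3$. Together with $\kappa$, they are the three roots of $p(z)=p(\kappa)$. We refer to $p(\kappa)\in[-2,2]$ as the normalized level.

We write $\leg\kappa$ for the upper leg \eqref{eq:kappa} and $-\leg\kappa$ for the lower one. A vertex is then specified by $k_0$, $\delta$ and its \emph{shape} $\sum_j\sigma_j\leg{\kappa_j}$, all of which may be chosen freely. For $|\lambda|<2$, let $\kappa_1(\lambda)<\kappa_2(\lambda)<\kappa_3(\lambda)$ be the roots of $p=\lambda$. The Y solitons are the shapes
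\begin{equation}\label{eq:Yshape}
\pm\big(\leg{\kappa_1(\lambda)}-\leg{\kappa_2(\lambda)}+\leg{\kappa_3(\lambda)}\big).
\end{equation}

\section{Modulation conservation laws}\label{sec:laws}

\subsection{Conservation laws with an arbitrary weight}

The soliton modulation equations have the diagonal form \cite{rmbh,rhb}
\begin{equation}\label{eq:mod}
r_t+\tfrac23(2r+s)\,r_y=0,\qquad s_t+\tfrac23(r+2s)\,s_y=0 .
\end{equation}
A pair of smooth functions $(f,h)$ on $\{r<s\}$ defines a conservation law $f_t+h_y=0$ if and only if
\begin{equation}\label{eq:pair}
h_r=\tfrac23(2r+s)f_r,\qquad h_s=\tfrac23(r+2s)f_s .
\end{equation}
The corresponding modified Rankine-Hugoniot condition \cite{rhb} is
\begin{equation}\label{eq:RH}
\sum_j\sigma_j\big(h(r_j,s_j)-v_yf(r_j,s_j)\big)=0 .
\end{equation}

For a smooth real \emph{weight} $g$ on $\mathbb R$, define
\begin{equation}\label{eq:fg}
f^g=\frac34\int_r^s g(k)(k-r)(s-k)\dd k,\qquad
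h^g=\frac12\int_r^s g(k)(k-r)(s-k)(k+r+s)\dd k .
\end{equation}
Differentiation under the integral sign gives \eqref{eq:pair}. These laws are classical. The system \eqref{eq:mod} is equivalent to isentropic gas dynamics with $\gamma=5/3$ \cite{bhm}, and \eqref{eq:fg} are its weak entropy pairs, in the form used by Lions, Perthame and Tadmor \cite{lpt}.

The weight $g=k^m$ gives what we call \emph{law $m$}. Its density is
\begin{equation}\label{eq:fm}
\sum_{0\le i\le m/2}\binom m{2i}\frac{3\,q^{m-2i}a^{i+3/2}}{(2i+1)(2i+3)} .
\end{equation}
The even and odd values of $m$ give, respectively, the first and second families of \cite[\S3.2]{rhb}. Laws $0$, $1$ and $2$ express conservation of $x$-momentum, $y$-momentum and energy. The three laws that will determine the Y soliton are $m=0,1,3$:
\begin{subequations}\label{eq:three}
\begin{align}
\big(a^{3/2}\big)_t+\big(2qa^{3/2}\big)_y&=0,\\
\big(qa^{3/2}\big)_t+\big(2q^2a^{3/2}+\tfrac2{15}a^{5/2}\big)_y&=0,\\
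\big(q^3a^{3/2}+\tfrac35qa^{5/2}\big)_t+\big(2q^4a^{3/2}+\tfrac85q^2a^{5/2}+\tfrac2{35}a^{7/2}\big)_y&=0.
\end{align}
\end{subequations}

Let $J[g]$ denote the left side of \eqref{eq:RH} for the pair \eqref{eq:fg}, and put $J_m=J[k^m]$. We write $M[g]$ and $M_m$ for their values at the vertex of the same shape with $k_0=0$, $\delta=1$. The substitution $k=k_0+\delta z$ gives
\begin{equation}\label{eq:scale}
J[g]=\delta^4M[g(k_0+\delta\,\cdot\,)].
\end{equation}

\begin{lemma}\label{lem:moment}
For any vertex and any antiderivative $G$ of $g$,
\begin{equation}\label{eq:moment}
J[g]=-\frac32\int_{\mathbb R} n(k)\,G(k)\,P'(k)\dd k .
\end{equation}
If $m\equiv2\pmod3$, then $J_m$ is a linear combination of $J_0,\dots,J_{m-1}$, with coefficients that depend only on the velocity.
\end{lemma}

\begin{proof}
For a leg $[r,s]$, the roots of $P(k)-P(r)$ are $r$, $s$ and $\frac32v_y-r-s$. Thus
\[
P(k)-P(r)=\tfrac13(k-r)(s-k)\big(k+r+s-\tfrac32v_y\big),
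\]
and therefore
\[
h^g-v_yf^g=\frac32\int_r^s g(k)\big(P(k)-P(r)\big)\dd k=-\frac32\int_r^sGP'\dd k .
\]
Summing over the legs gives \eqref{eq:moment}. For $G=P^i$ the last integral vanishes on each leg, because $P(r)=P(s)$. Since $(P^i)'$ has degree exactly $3i-1$, the second claim follows.
\end{proof}

The case $m=2$ explains the observation in \cite{rhb} that the energy law removes no spurious solutions.

\subsection{Classification of the laws that hold across Y solitons}

\begin{proposition}\label{prop:class}
Every balanced vertex satisfies $J[g]=0$ for every weight $g$. Conversely, if a smooth conservation law $(f,h)$ of \eqref{eq:mod} satisfies \eqref{eq:RH} at every Y soliton, then $(f,h)=(f^g,h^g)$ for some weight $g$.
\end{proposition}

\begin{proof}
The first claim follows from lemma~\ref{lem:balance} and \eqref{eq:moment}. For the converse, eliminating $h$ from \eqref{eq:pair} gives the Euler-Poisson-Darboux equation
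\begin{equation}\label{eq:epd}
(s-r)f_{rs}+f_s-f_r=0 .
\end{equation}
Applying $\partial_r\partial_s$ gives $f_{rrss}=0$, so $f_{rs}=\Psi''(r)-\Phi''(s)$ for smooth functions $\Phi,\Psi$ on $\mathbb R$. The function
\begin{equation}\label{eq:gensol}
(s-r)\big(\Phi'(s)+\Psi'(r)\big)-2\big(\Phi(s)-\Psi(r)\big)
\end{equation}
solves \eqref{eq:epd} and has the same mixed derivative as $f$. By \eqref{eq:epd}, it differs from $f$ by an affine function of $r+s$. Adding an affine function to $\Psi$ removes this difference.

When $\Phi=\Psi$, integration by parts shows that \eqref{eq:gensol} equals $f^g$ with $g=\frac43\Psi'''$. Subtract this pair $(f^g,h^g)$ from $(f,h)$ and put $\Theta=\Phi-\Psi$. By the first equation of \eqref{eq:pair}, the remainder has the form
\[
\tilde f=(s-r)\Theta'(s)-2\Theta(s),\qquad \tilde h=\tfrac23(s-r)(r+2s)\Theta'(s)+C(s).
\]
It still satisfies \eqref{eq:RH} at every Y soliton. Let $k_1\to k_2$ in that condition. The legs $[k_1,k_3]$ and $[k_2,k_3]$ cancel in the limit, and \eqref{eq:vy} gives
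\[
C(k_2)+\tfrac43(2k_2+k_3)\Theta(k_2)=0\qquad\text{for all }k_3>k_2 .
\]
Hence $\Theta=C=0$.
\end{proof}

The first claim contains the main result of \cite{rhb}, for both of the families found there.

\section{Shock solutions with any number of legs}\label{sec:shocks}

By lemma~\ref{lem:moment}, law $m$ follows from the preceding laws when $m\equiv2\pmod3$. We list the remaining indices as
\[
(o_1,o_2,o_3,\dots)=(0,1,3,4,6,7,\dots),\qquad o_{d+1}=\lfloor 3d/2\rfloor .
\]
The number $\nu(N)$ in \eqref{eq:nu} is the least $d$ for which $\lfloor3d/2\rfloor>N$.

\begin{theorem}\label{thm:main}
Let $N\ge1$ and $\nu=\nu(N)$.
\begin{enumerate}
\item[\rm(i)] A vertex with at most $N$ legs is balanced if and only if $J_{o_1}=\dots=J_{o_\nu}=0$.
\item[\rm(ii)] For any set of fewer than $\nu$ indices $m$, some spurious vertex with at most $N$ legs satisfies $J_m=0$ for all of them.
\item[\rm(iii)] For any set of fewer than $\nu-1$ smooth weights $g$, some spurious vertex with at most $N$ legs satisfies $J[g]=0$ for all of them. If $N=3$ or $N\equiv2\pmod3$, the same holds for any set of fewer than $\nu$ smooth weights.
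\end{enumerate}
\end{theorem}

\subsection{Sufficiency}

We use the classical sign-counting argument from the theory of moments \cite{ks}.

\begin{proof}[Proof of theorem~\ref{thm:main}(i)]
Balanced vertices satisfy the conditions by proposition~\ref{prop:class}. Conversely, suppose that the conditions hold. Lemma~\ref{lem:moment} gives $J_m=0$ for all $m<o_{\nu+1}$, and so for all $m\le N$. By \eqref{eq:moment},
\begin{equation}\label{eq:orth}
\int nGP'\dd k=0\qquad\text{for every polynomial $G$ of degree at most } N+1 .
\end{equation}
The function $n$ has compact support, integer values and total variation at most $2N$. Suppose that it is not zero almost everywhere and changes sign $\mu$ times. Its total variation is then at least $2\mu+2$, so $\mu\le N-1$.

Choose $\zeta_1,\dots,\zeta_\mu$ such that $n(k)\prod_i(k-\zeta_i)$ has one sign almost everywhere. The polynomial $G=P'(k)\prod_i(k-\zeta_i)$ has degree at most $N+1$, and
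\[
\int nGP'\dd k=\int n(k)\,P'(k)^2\prod_i(k-\zeta_i)\dd k\ne0 .
\]
This contradicts \eqref{eq:orth}. Hence $n=0$, and lemma~\ref{lem:balance} applies.
\end{proof}

\subsection{Construction of spurious vertices}

The spurious vertices that prove sharpness bifurcate from balanced ones. They are assembled from perturbed Y solitons, slightly bent lines and at most one leg of small amplitude.

\begin{lemma}\label{lem:spurious}
For each $d\ge1$ there is a spurious shape with $\lfloor3d/2\rfloor$ legs at which $M_{o_1},\dots,M_{o_d}$ vanish and have a Jacobian of rank $d$ with respect to the leg parameters.
\end{lemma}

\begin{proof}
\emph{Step 1: reformulation.} Take $k_0=0$ and $\delta=1$. For the leg $\leg\kappa$ with endpoints $r,s$, put $T_G(\kappa)=\int_r^sGp'\dd z$. Then $M[G']=-\frac12\sum_j\sigma_jT_G(\kappa_j)$, where the sum runs over the legs, and $T_G(\pm2)=0$. Since $p(r)=p(s)=p(\kappa)$, we have $T_G'=(G(s)-G(r))\,p'(\kappa)$. We write this as
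\begin{equation}\label{eq:Tprime}
T_G'=R\rho,\qquad R(\kappa)=\frac{G(s)-G(r)}{s-r},\qquad \rho(\kappa)=3(1-\kappa^2)\sqrt{12-3\kappa^2}.
\end{equation}

The polynomials $z,z^2,pz,pz^2,p^2z,\dots$ have degrees $o_1+1,o_2+1,\dots$, and $T_G=0$ whenever $G$ is a polynomial in $p$. After an invertible triangular change of the equations, we may therefore let $G$ range over the span of the first $d$ members of this list. For $G=p^iz$ and $G=p^iz^2$ we find $R=p(\kappa)^i$ and $R=-\kappa\,p(\kappa)^i$, respectively. Thus $R$ ranges over the $d$-dimensional space
\[
\mathcal R=\big\{U(p(\kappa))+\kappa V(p(\kappa)):\ \deg U<\lceil d/2\rceil,\ \deg V<\lfloor d/2\rfloor\big\}.
\]
Each shape defines a linear functional $R\mapsto\sum_j\sigma_jT_G(\kappa_j)$ on $\mathcal R$, which we must make vanish.

For $d=1$ the single leg $\leg0$ does so, because $\rho$ is even with integral zero. The rank condition holds since $\rho(0)\neq0$. From now on let $d=2\ell$ or $d=2\ell+1$, with $\ell\ge1$.

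\emph{Step 2: building blocks.} Let $\tau>0$ be small. Each block below has its own parameters $\xi,\eta$. Its functional, divided by $\tau^3$, extends smoothly to $\tau=0$, and we record the limit.

(a) \emph{A perturbed Y soliton} at a level $|\lambda|<2$ is
\[
\leg{\kappa_1(\lambda)+\tau^3\xi}-\leg{\kappa_2(\lambda)}+\leg{\kappa_3(\lambda)+\tau^3\eta}.
\]
Its limit is $\xi\,(R\rho)(\kappa_1(\lambda))+\eta\,(R\rho)(\kappa_3(\lambda))$. The two roots are distinct and $\rho$ vanishes at neither. The limit is therefore an arbitrary linear combination of $U(\lambda)$ and $V(\lambda)$.

(b) \emph{A bent line} at $\kappa_*=\pm1$ is
\[
\leg{\kappa_*+\tau\xi+\tau^2\eta}-\leg{\kappa_*-\tau\xi},\qquad\xi\ne0 .
\]
Here $\rho(\kappa_*)=0$ and $\rho'(\kappa_*)\ne0$. Taylor expansion of \eqref{eq:Tprime} gives the limit
\[
\big(\xi\eta\,\rho'(\kappa_*)+\tfrac13\xi^3\rho''(\kappa_*)\big)R(\kappa_*)+\tfrac23\xi^3\rho'(\kappa_*)R'(\kappa_*).
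\]
This is an arbitrary combination of $R(\kappa_*)$ and $R'(\kappa_*)$ whose second coefficient is nonzero.

(c) \emph{A small leg} is $\pm\leg{2-\tau^2\xi^2}$ with $\xi>0$. Near $\kappa=2$, the function $\rho$ is $\sqrt{2-\kappa}$ times an analytic function with value $-18\sqrt3$ at $\kappa=2$. The limit is $\pm12\sqrt3\,\xi^3R(2)$, an arbitrary nonzero multiple of $R(2)$.

In all three cases, the map from the parameters to the coefficients is a local diffeomorphism.

\emph{Step 3: assembly.} Take $\ell-1$ blocks (a) at distinct levels $\lambda_1,\dots,\lambda_{\ell-1}$, and set $\Pi(\lambda)=\prod_i(\lambda-\lambda_i)$. Let $\mathcal R_0\subset\mathcal R$ be the subspace on which all $U(\lambda_i)$ and $V(\lambda_i)$ vanish. The limits of these blocks give every functional that vanishes on $\mathcal R_0$. It remains to choose the other blocks so that their total vanishes on $\mathcal R_0$. We use $p(\pm1)=\pm2$, $p'(\pm1)=0$ and $p(2)=-2$.

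If $d=2\ell$, the elements of $\mathcal R_0$ are $R=\Pi(p)(b_0+b_1\kappa)$. They satisfy
\[
\frac{R(1)+R'(1)}{\Pi(2)}-\frac{R(2)}{\Pi(-2)}=0 .
\]
The left side is realized by a bent line at $\kappa_*=1$ and a small leg. Moreover, $R(1)$ and $R'(1)$ determine $b_0$ and $b_1$. The number of legs is $3(\ell-1)+3=3\ell$.

If $d=2\ell+1$, the elements of $\mathcal R_0$ are $R=\Pi(p)(b_0+b_1\kappa+b_2p)$. They satisfy
\[
\frac{R'(1)}{\Pi(2)}-\frac{R'(-1)}{\Pi(-2)}=0 .
\]
The left side is realized by bent lines at $\kappa_*=1$ and $\kappa_*=-1$. Moreover, $R(1)$, $R(-1)$ and $R'(1)$ determine $b_0,b_1,b_2$. The number of legs is $3(\ell-1)+4=3\ell+1$.

In both cases, the total functional divided by $\tau^3$ has a zero at $\tau=0$. Its derivative there with respect to the block parameters is onto the dual of $\mathcal R$. By the implicit function theorem, there is a zero of rank $d$ for every small $\tau>0$.

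The two legs of the bent line at $\kappa_*=1$ are the only legs with level near $2$. They have different slopes, so they do not form a full line. The shape is therefore spurious.
\end{proof}

\subsection{Other choices of conservation laws}

A vertex of small amplitude samples each weight near a single point. This lets us transfer lemma~\ref{lem:spurious} to other weights.

\begin{proposition}\label{prop:generic}
Let $g_1,\dots,g_d$ be smooth weights such that
\begin{equation}\label{eq:wr}
\det\big[g_i^{(o_l)}(k_0)\big]_{i,l=1}^d\neq0
\end{equation}
at some point $k_0$. Then some spurious vertex with $\lfloor3d/2\rfloor$ legs satisfies $J[g_1]=\dots=J[g_d]=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:scale} and Taylor's theorem,
\[
\delta^{-4}J[g_i]=\sum_{m=0}^{o_d}\frac{g_i^{(m)}(k_0)}{m!}\,\delta^mM_m+O(\delta^{o_d+1}).
\]
The error is uniform in $C^1$ as a function of the leg parameters, near the shape of lemma~\ref{lem:spurious}. Each $M_m$ with $m\equiv2\pmod3$ is a fixed linear combination of the $M_{o_l}$ with $o_l<m$. The sum therefore equals $\sum_lC_{il}(\delta)\delta^{o_l}M_{o_l}$, where
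\[
C_{il}(\delta)=\frac{g_i^{(o_l)}(k_0)}{o_l!}+O(\delta)
\]
does not depend on the shape. By \eqref{eq:wr}, the matrix $C(\delta)$ has a bounded inverse for small $\delta$. The equations $J[g_i]=0$ are then equivalent to a system $M_{o_l}+O(\delta)=0$, $1\le l\le d$, with errors that are small in $C^1$. The zero of rank $d$ from lemma~\ref{lem:spurious} persists for small $\delta>0$, and it remains spurious.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}(ii)]
Let the indices be $m_1<\dots<m_d$ with $d<\nu$, so that $\lfloor3d/2\rfloor\le N$. If $d=0$, a single leg will do.

We first reduce to the case in which $m_i\ge o_i$ for all $i$. If this fails, let $i$ be the largest index with $m_i<o_i$. By lemma~\ref{lem:moment}, laws $o_1,\dots,o_i$ imply laws $m_1,\dots,m_i$. It is thus enough to treat the increasing list $o_1,\dots,o_i,m_{i+1},\dots,m_d$.

For $g_i=k^{m_i}$ and $k_0=1$, the determinant \eqref{eq:wr} is a positive multiple of $\det\big[\binom{m_i}{o_l}\big]$. Gessel and Viennot \cite{gv} proved that, for two strictly increasing sequences of nonnegative integers, this binomial determinant is positive if and only if $o_i\le m_i$ for all $i$. Proposition~\ref{prop:generic} completes the proof.
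\end{proof}

Hypothesis \eqref{eq:wr} can be dropped at the cost of one leg. The following statement is proved in appendix~\ref{sec:appendix}.

\begin{proposition}\label{prop:BU}
For any smooth weights $g_1,\dots,g_d$, any $k_0$ and any $\delta>0$, some spurious vertex with these values of $k_0,\delta$ and at most $\lfloor3d/2\rfloor+1$ legs satisfies $J[g_1]=\dots=J[g_d]=0$.
\end{proposition}

\begin{proof}[Proof of theorem~\ref{thm:main}(iii)]
If $d\le\nu-2$, then $\lfloor3d/2\rfloor+1\le\lfloor3(d+1)/2\rfloor\le N$. If $N=3\ell+2$ and $d\le\nu-1=2\ell+1$, then again $\lfloor3d/2\rfloor+1\le N$. Proposition~\ref{prop:BU} covers both cases.

It remains to treat $N=3$ and $d=2$. If $g_1g_2'-g_2g_1'$ is nonzero somewhere, we apply proposition~\ref{prop:generic}. Otherwise $g_1$ and $g_2$ are linearly dependent on some interval. Choose $[k_0-2\delta,k_0+2\delta]$ inside that interval. All legs then lie in it, so the two conditions reduce to one, and proposition~\ref{prop:BU} applies with $d=1$.
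\end{proof}

\section{Application: three-leg shocks}\label{sec:appl}

\subsection{Uniqueness of the Y soliton}

\begin{corollary}\label{cor:Y}
A three-leg vertex is a Y soliton if and only if it satisfies the jump conditions for \eqref{eq:three}. No two smooth conservation laws characterize the Y solitons among three-leg vertices. For $m\ge2$, laws $0$, $1$ and $m$ characterize them if and only if $m$ is odd.
\end{corollary}

\begin{proof}
The first two claims follow from theorem~\ref{thm:main} and proposition~\ref{prop:class}. For the third, recall that $J_0=J_1=0$ implies $J_2=0$.

Let $m\ge3$ be odd, and suppose that $J_0=J_1=J_m=0$. The function $n$ changes sign at most twice. We can therefore choose $\zeta_1,\zeta_2$ so that $n(k)(k-\zeta_1)(k-\zeta_2)$ has one sign, placing any unneeded point outside the support of $n$. Polynomial division gives
\[
k^{m+1}=-P'(k)(k-\zeta_1)(k-\zeta_2)\,Q(k)+(\text{terms of degree at most }3).
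\]
Here $Q(k)$ is the fourth divided difference of the function $k^{m+1}$ at the real nodes $k_0\pm\delta,\zeta_1,\zeta_2,k$. This function has a fourth derivative that is positive except possibly at $0$, and the nodes are not all equal. Hence $Q>0$. By \eqref{eq:moment},
\[
\int n\,(k-\zeta_1)(k-\zeta_2)\,P'^2Q\dd k=0,
\]
so $n=0$ and the vertex is a Y soliton.

Now let $m$ be even, and take the three-leg shape of lemma~\ref{lem:spurious} with $d=2$. It has $M_0=M_1=M_2=0$, which settles $m=2$. It also has $M_3\neq0$, by theorem~\ref{thm:main}(i). For $\delta=1$ and any $k_0$, \eqref{eq:scale} gives $J_0=J_1=0$ and
\[
J_m=\sum_{i=3}^m\binom miM_i\,k_0^{m-i}.
\]
For even $m\ge4$ this is a polynomial in $k_0$ of odd degree $m-3$. At any real root we obtain a spurious vertex.
\end{proof}

This answers both questions of \cite[\S4.4.1]{rhb}. The six equations proposed there consist of \eqref{eq:kin} and laws $0$, $1$ and $4$, so they do not determine the Y soliton. Law $4$ rejects each spurious shape that passes the momentum laws, except at the single value $k_0=-M_4/(4M_3)$. A test at generic parameters would miss this exception. Replacing law $4$ by law $3$ removes it.

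The corollary also shows that the vertex conditions of \cite{wh}, namely continuity of the three phases together with \eqref{eq:vy}, are equivalent to conservation of waves and of the three densities in \eqref{eq:three}. For four legs, theorem~\ref{thm:main} shows that laws $0,1,3,4$ force an X formed by two full lines.

\subsection{Mach reflection}

In \cite{rhb}, the Mach stem was found by looking for a Y soliton. That ansatz can now be derived.

\begin{corollary}
Suppose that a three-leg vertex has an upper leg $(a,q)=(a_0,-q_0)$ with $q_0>0$, a lower leg with $q=0$, and $v_y>0$. If it satisfies the jump conditions for \eqref{eq:three}, then $q_0<\sqrt{a_0}$. The lower leg has amplitude $(\sqrt{a_0}+q_0)^2$, the third leg is an upper leg with $(a,q)=(q_0^2,\sqrt{a_0})$, and $v_y=\frac23(\sqrt{a_0}-q_0)$.
\end{corollary}

\begin{proof}
The vertex is a Y soliton by corollary~\ref{cor:Y}. The given legs $[-q_0-\sqrt{a_0},-q_0+\sqrt{a_0}]$ and $[-b,b]$ lie on opposite sides, so they share either their left or their right endpoint. By \eqref{eq:vy}, $\frac32v_y$ equals the unshared endpoint of the first interval. Since $v_y>0$, this endpoint is $\sqrt{a_0}-q_0>0$, and so $b=\sqrt{a_0}+q_0$. The third leg is $[\sqrt{a_0}-q_0,b]$.
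\end{proof}

\subsection{Other modulation systems}

It was suggested in \cite{rhb} that the jump conditions be applied to nonintegrable equations. For a line soliton with speed $q^2+A$ and wave action $A^\beta$, where $A>0$ and $\beta>0$, the modulation system is
\begin{equation}\label{eq:beta}
q_t+(q^2+A)_y=0,\qquad (A^\beta)_t+(2qA^\beta)_y=0 .
\end{equation}
The KP equation has $\beta=3/2$ and $A=a/3$. The scaling of Benjamin-Ono solitons gives $\beta=1$.

The system \eqref{eq:beta} is gas dynamics with $\gamma=1+1/\beta$. Its weak entropy pairs are \cite{lpt}
\begin{equation}\label{eq:betalaws}
f^g=A^\beta\,\overline{g(q+w)},\qquad h^g=A^\beta\,\overline{(2q+w/\beta)\,g(q+w)} .
\end{equation}
The bar is the average over $w^2<2\beta A$ with probability density proportional to $(2\beta A-w^2)^{\beta-1/2}$. For $\beta=3/2$ these pairs are a constant multiple of \eqref{eq:fg}.

As before, the legs of a vertex satisfy $(q_j-k_0)^2+A_j=\delta^2$ with $k_0=v_y/2$. Its shape consists of the signs $\sigma_j$ and the normalized slopes $(q_j-k_0)/\delta\in(-1,1)$. Changing $k_0$ and $\delta$ at fixed shape is a symmetry of \eqref{eq:beta}.

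We say that a set of three-leg shapes \emph{contains weak shocks} if it contains a sequence with the following two properties. The normalized slopes of an upper and a lower leg tend to the same $q_*\in(-1,1)$. That of the third leg tends to $q_\infty=\pm1$, so that its amplitude tends to zero. The Y solitons with $k_2\to k_1$ are an example.

\begin{theorem}\label{thm:beta}
Let $\mathcal F$ be a set of three-leg shapes for \eqref{eq:beta} that contains weak shocks. Suppose that every vertex with shape in $\mathcal F$ satisfies the jump conditions for the weights $1$, $k$ and one fixed smooth weight $g$ with $g'''\not\equiv0$. Then $\beta=3/2$, and $\mathcal F$ consists of Y solitons.
\end{theorem}

\begin{proof}
For $k_0=0$ and $\delta=1$ we have $A=1-q^2$. Let $H_m(q)$ be the flux for the weight $k^m$. The required moments are
\[
\overline{w^2}=\frac{\beta A}{\beta+1},\qquad \overline{w^4}=\frac{3\beta^2A^2}{(\beta+1)(\beta+2)} .
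\]
They give $H_0=H_2=2qA^\beta$ and
\[
H_1=2q^2A^\beta+\frac{A^{\beta+1}}{\beta+1},\qquad
H_3=H_1+\frac{4\beta}{\beta+1}A^{\beta+1}-\frac{2(2\beta+1)}{\beta+2}A^{\beta+2}.
\]
These functions vanish at $q=\pm1$, and their derivatives are
\begin{equation}\label{eq:Hprime}
H_0'=\omega:=2A^{\beta-1}\big(1-(2\beta+1)q^2\big),\qquad H_1'=q\,\omega,\qquad H_3'=(3q-2q^3)\,\omega .
\end{equation}

Every shape in $\mathcal F$ satisfies the conditions for $1$, $k$ and $k^2$. Choose $k_0$ with $g'''(k_0)\ne0$, and expand $g(k_0+\delta\,\cdot\,)$ as $\delta\to0$. The term of order $\delta^3$ shows that the shape also satisfies the condition for $k^3$.

Now consider the sequence of weak shocks, with slopes $q_1,q_2\to q_*$ on the upper and lower leg and $q_3\to q_\infty$. By \eqref{eq:Hprime}, for every $R$ in the span of $1,q,q^3$,
\begin{equation}\label{eq:weak}
\int_{q_2}^{q_1}R\,\omega\dd q=-\sigma_3\int_{q_\infty}^{q_3}R\,\omega\dd q=\mu\big(R(q_\infty)+o(1)\big).
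\end{equation}
Here $\mu=-\sigma_3H_0(q_3)\ne0$, and we have used that $\omega$ has one sign near $q_\infty$. If $\omega(q_*)\ne0$, the choices $R=1$ and $R=q$ give $q_*=q_\infty$, which is impossible. Hence $q_*^2=1/(2\beta+1)$, and $(q-q_*)\omega$ has one sign near $q_*$.

Both $q-q_*$ and $R_*=(q-q_*)^2(q+2q_*)$ lie in the span. Therefore
\[
\left|\int_{q_2}^{q_1}R_*\,\omega\dd q\right|=o(1)\left|\int_{q_2}^{q_1}(q-q_*)\,\omega\dd q\right|=o(|\mu|).
\]
By \eqref{eq:weak}, $R_*(q_\infty)=0$, so $q_\infty=-2q_*$. Thus $q_*^2=1/4$ and $\beta=3/2$. Corollary~\ref{cor:Y} gives the last claim.
\end{proof}

\section{Discussion and conclusion}\label{sec:concl}

Soliton resonance in the KP equation is determined by finitely many modulation conservation laws. The jump conditions are moments of $nP'$, and the step function $n$ of an $N$-leg vertex changes sign at most $N-1$ times. Every third moment is redundant, which leaves $\lceil2(N+1)/3\rceil$ conditions. Spurious vertices bifurcating from balanced ones show that no smaller subset of the family suffices.

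Theorem~\ref{thm:beta} limits how far this mechanism extends. For any other power law, weak three-leg shocks that conserve waves and both momenta also conserve energy, but they cannot all satisfy a further law of the form \eqref{eq:betalaws}. The selection of such shocks requires additional information.

Two limitations should be noted. First, balance is all that the jump conditions can detect, by proposition~\ref{prop:class}. For four or more legs it does not guarantee a regular KP solution: within the Wronskian class, regularity also requires a non-crossing condition and allows at most one Y soliton \cite{hkl}. Second, for $N\ge4$ with $N\not\equiv2\pmod3$, we have not excluded that specially chosen weights outside the family of \cite{rhb} save a single law. For such weights, the determinant \eqref{eq:wr} would have to vanish identically.

\appendix
\section{Spurious vertices for arbitrary weights}\label{sec:appendix}

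We prove proposition~\ref{prop:BU} with the Borsuk-Ulam theorem, which states that a continuous odd map $S^d\to\mathbb R^d$ has a zero. Its use in moment problems goes back to Hobby and Rice \cite{hr}.

\begin{proof}
Fix $k_0$ and $\delta$. The vector $\mathbf J=(J[g_1],\dots,J[g_d])$ is additive over the legs and changes sign when all the $\sigma_j$ do. It vanishes on Y solitons, and its value on $\leg\kappa$ tends to zero as $\kappa\to\pm2$.

We first construct a three-leg block parametrized by a small disc. Fix $|\lambda|<2$. For small $\xi\ge0$, put $e_i(\xi)=\leg{\kappa_i(\lambda+\xi)}$ for $i=1,2,3$, and extend to all $i$ modulo $6$ by $e_{i+3}=-e_i$. By \eqref{eq:Yshape}, the shape $e_i(\xi)-e_{i+1}(\xi)+e_{i+2}(\xi)$ is a Y soliton for every $i$.

Let $\mathbf w_1,\dots,\mathbf w_6$ be the consecutive corners of a regular hexagon centred at the origin. To the point $\xi\mathbf w_i+\eta\mathbf w_{i+1}$, with $\xi,\eta\ge0$ small, assign the shape
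\begin{equation}\label{eq:block}
-e_i(0)+e_{i+1}(\xi+\eta)-e_{i+2}(\xi).
\end{equation}
On the ray $\eta=0$, it has the same value of $\mathbf J$ as $e_i(\xi)-e_i(0)$. On the ray $\xi=0$, it has the same value as $e_{i+1}(\eta)-e_{i+1}(0)$. The values from adjacent sectors therefore agree, and $\mathbf J$ is continuous on the disc. It is odd because $e_{i+3}=-e_i$. Away from the origin, the three levels in \eqref{eq:block} are not all equal, so the block is spurious.

Next, to a small real $\xi$ assign the single leg $\sgn(\xi)\leg{2-|\xi|}$, with no leg when $\xi=0$. Again $\mathbf J$ is continuous and odd, and the block is spurious for $\xi\ne0$. The leg $\sgn(\xi)\leg{-2+|\xi|}$ gives a second block of this kind. Their levels are near $-2$ and $2$, respectively.

Take $\lfloor d/2\rfloor$ blocks \eqref{eq:block} at distinct values of $\lambda$. Add one single-leg block if $d$ is even, and both if $d$ is odd. This gives $d+1$ parameters and at most $\lfloor3d/2\rfloor+1$ legs. On a small sphere about the origin of $\mathbb R^{d+1}$, the total $\mathbf J$ is continuous and odd, so it has a zero.

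On this sphere, different blocks occupy disjoint ranges of levels. Each full line or Y soliton has a single level, so the whole vertex can be balanced only if every block is. At least one block has a nonzero parameter and is spurious. The vertex at the zero is therefore spurious.
\end{proof}

\begin{thebibliography}{99}

\bibitem{miles} J. W. Miles, Resonantly interacting solitary waves, \emph{J. Fluid Mech.} \textbf{79} (1977), 171--179.

\bibitem{kodama} Y. Kodama, \emph{KP Solitons and the Grassmannians}, Springer, 2017.

\bibitem{rhb} S. J. Ryskamp, M. A. Hoefer and G. Biondini, Modulation theory for soliton resonance and Mach reflection, arXiv:2110.13789 (2021).

\bibitem{hkls} G. Han, Y. Kodama, C. Li and L. Sun, Regularizations for shock and rarefaction waves in the perturbed solitons of the KP equation, arXiv:2503.01093 (2025).

\bibitem{wh} J. Wang and M. A. Hoefer, Modulation theory of Y- and X-wave Kadomtsev--Petviashvili solitons, arXiv:2610.31425 (2026).

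\bibitem{hkl} S. Huang, Y. Kodama and C. Li, Non-crossing permutations for the KP solitons under the Gel'fand-Dickey reductions and the vertex operators, arXiv:2407.01900 (2024).

\bibitem{rmbh} S. Ryskamp, M. D. Maiden, G. Biondini and M. A. Hoefer, Evolution of truncated and bent gravity wave solitons: the Mach expansion problem, \emph{J. Fluid Mech.} \textbf{909} (2021), A24.

\bibitem{bhm} G. Biondini, M. A. Hoefer and A. Moro, Integrability, exact reductions and special solutions of the KP-Whitham equations, arXiv:1908.06144 (2019).

\bibitem{lpt} P.-L. Lions, B. Perthame and E. Tadmor, Kinetic formulation of the isentropic gas dynamics and $p$-systems, \emph{Comm. Math. Phys.} \textbf{163} (1994), 415--431.

\bibitem{ks} S. Karlin and W. J. Studden, \emph{Tchebycheff Systems: With Applications in Analysis and Statistics}, Interscience, 1966.

\bibitem{gv} I. Gessel and G. Viennot, Binomial determinants, paths, and hook length formulae, \emph{Adv. Math.} \textbf{58} (1985), 300--321.

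\bibitem{hr} C. R. Hobby and J. R. Rice, A moment problem in $L_1$ approximation, \emph{Proc. Amer. Math. Soc.} \textbf{16} (1965), 665--670.

\end{thebibliography}

\end{document}
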